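# The first-order dissipative transition of the fully-connected $p$-spin model for all $p\ge3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady state of $N$ spins with $p$-spin interaction, Zeeman field $h$ and collective decay rate $\kappa$. First-order transitions in this model have been inferred from diagonalization for $p\le4$ and from numerical instantons for $p=2$. We prove that for every $p\ge3$ and small $\kappa$ the steady state switches from the polarized to the ordered phase, through phase coexistence, at a field of order $\kappa^{p/(p-1)}$. For large $p$ the prefactor is $[p/(2\sqrt{\pi-2})]^{p/2}e^{o(p)}$. The proof uses neither an exact solution nor a WKB ansatz. We also find an exact Lyapunov function of the semiclassical flow, which excludes time-crystalline orbits whenever $h\neq0$.

## I. Introduction

A driven-dissipative system can have several semiclassical attractors but only one steady state at finite size. A first-order dissipative phase transition occurs when that state changes its choice of attractor [1]. The choice depends on exponentially rare fluctuations, so a stability analysis cannot predict it.

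This selection problem has been solved in models whose steady state is known exactly [2]. For other models one computes activation barriers, following the theories of small noise [3] and quantum activation [4]. For collective spins, barriers have been obtained from a truncated Wigner equation [5]. Ptaszyński, Chudak and Esposito [6] showed that this truncation is inaccurate in general, and replaced it by an instanton method for the full Husimi equation. Their method rests on a WKB ansatz and physically motivated rules for selecting a branch.

The subject of this paper is the $p$-spin model with collective decay, introduced by Wang and Fazio [7]. They classified its fixed points and, from data at $N\lesssim100$, inferred first-order transitions for $p=2,3,4$. They cautioned that finite-size effects might affect this conclusion. The transition line for $p=2$ was later computed from numerical instantons [8]. We know of no proof of these transitions and no formula for their position. Similarly, persistent oscillations occur for $p=1$ [9], while their absence for $p\ge2$ and $h\ne0$ has been supported by local stability [7] and numerical phase portraits [10].

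Here we treat all $p\ge3$ at weak dissipation. The main tool is an operator identity which turns classical barrier estimates into bounds on the quantum steady state. We borrow the construction of a rate function from exponential moments [11], the averaging over energy shells [3,4], and the Husimi Hamiltonian [6].

Section II defines the model and states the result. Section III treats the semiclassical flow. Section IV derives the finite-$N$ estimates, and Sec. V bounds the barriers. Section VI completes the proof, and Sec. VII concludes.

## II. The model

Let $\hat x=N^{-1}\sum_j\hat\sigma_j^x$, define $\hat y,\hat z$ likewise, and put $\hat a=\hat x-i\hat y$. On the permutation-symmetric subspace, the master equation of Ref. [7] is

$$\dot\rho=\mathcal L\rho=-iN[h\hat z-\hat x^p,\rho]+\frac{\kappa N}{4}\left(2\hat a\rho\hat a^\dagger-\hat a^\dagger\hat a\rho-\rho\hat a^\dagger\hat a\right).\tag{1}$$

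The support of a steady state is invariant under $\hat a$, so it contains the all-down vector. Two steady states therefore cannot be orthogonal, and the steady state $\rho$ is unique.

Let $\Pi_m$ project on the coherent state with direction $m=(x,y,z)$. The Husimi distribution $\mu_N$ is the probability measure on the sphere with density proportional to $\mathrm{Tr}\,\rho\Pi_m$. Its weak limits describe the thermodynamic limit, taken after $t\to\infty$.

For $h>0$ we set

$$\epsilon=h^{1/p},\qquad \gamma=\frac{\kappa}{2h^{(p-1)/p}},\qquad\Lambda=N\epsilon^2 .$$

The *polarized* fixed point is $\mathcal S=(0,0,-1)$. For small $\epsilon$, the *ordered* fixed point $\mathcal P$ lies within $O(\kappa)$ of $(1,0,0)$. For even $p$ it has a mirror image, and $\delta_{\mathcal P}$ then denotes the equal mixture of the two.

**Theorem 1.** For every $p\ge3$ there are numbers $0<\gamma_-\le\gamma_+<\infty$ with the following properties. For each compact interval $J\subset(0,\infty)$ there is $h_0>0$ such that (a) and (b) hold for $0<h<h_0$ and $\gamma\in J$.

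(a) Every limit of $\mu_N$ has the form $(1-\alpha)\delta_{\mathcal S}+\alpha\delta_{\mathcal P}$. This remains true if $(\kappa,h)$ depends on $N$ and converges to such a point.

(b) If $J\subset(0,\gamma_-)$, then $\alpha=1$. If $J\subset(\gamma_+,\infty)$, then $\alpha=0$.

(c) Both thresholds obey

$$\lim_{p\to\infty}p\,\gamma_\pm^{2/(p-2)}=c_*:=2\sqrt{\pi-2}.$$

**Corollary 2.** Fix $\gamma'<\gamma_-$ and $\gamma''>\gamma_+$, and let $\kappa$ be small. As $h$ crosses the window

$$(\kappa/2\gamma'')^{p/(p-1)}\le h\le(\kappa/2\gamma')^{p/(p-1)},$$

the limiting state changes from $\delta_{\mathcal S}$ to $\delta_{\mathcal P}$. There are fields $h_N$ in the window along which every limit of $\mu_N$ is $\frac12(\delta_{\mathcal S}+\delta_{\mathcal P})$. For $h>p$ the state is again $\delta_{\mathcal S}$.

The transition is first-order in this sense: the state passes between two separated branches by coexistence, and never occupies a point between them.

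## III. Semiclassical approach

### A. Lyapunov function

With $V(x)=2x^p$, the semiclassical equations $\dot m=b(m)$ are [7]

$$\dot x=-2hy+\kappa xz,\quad \dot y=V'z+2hx+\kappa yz,\quad \dot z=-V'y-\kappa(x^2+y^2).$$

Put $v=\dot x$, $w=2hz+\kappa xy$ and $\mathcal D=4h^2+\kappa^2x^2$. Substitution gives

$$v^2+w^2=\mathcal D(1-x^2),\qquad \mathcal Dy=\kappa xw-2hv,$$
$$\dot w=(V'+2\kappa y)v,\qquad \dot v=-V'w-(4h^2+\kappa^2)x+2\kappa zv .$$

**Proposition 3.** Let $h\ne0$ and let $V$ be any smooth function. Then

$$\mathcal E=\frac w{\mathcal D}-\mathcal W(x),\qquad \mathcal W(x)=\int_0^x\frac{V'}{\mathcal D},\qquad\text{satisfies}\qquad \dot{\mathcal E}=-\frac{4h\kappa v^2}{\mathcal D^2}.\tag{2}$$

There are no periodic orbits, and every invariant measure is carried by fixed points.

*Proof.* The formulas for $\dot w$ and $\mathcal Dy$ give Eq. (2). On a periodic orbit, or on the support of an invariant measure, $v$ must vanish identically. Then $x$ is constant along each orbit. For given $x$, at most two points have $v=0$, so each such orbit is a fixed point. ∎

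The fixed points are $\mathcal S$, $\mathcal N=(0,0,1)$, and one point for each root $x\ne0$ of

$$4p^2x^{2p-4}\mathcal D(1-x^2)=(4h^2+\kappa^2)^2.\tag{3}$$

They are critical points of $\mathcal E$, since $v=0$ and $V'w=-(4h^2+\kappa^2)x$ are also the conditions for $\nabla\mathcal E=0$. The left side of Eq. (3) is log-concave in $x^2$, so there are at most two roots $|x|$. For small $\epsilon$, one is of order $\epsilon$ and the other has $1-x^2=O(\kappa^2)$.

### B. The weak-field limit

From now on $p\ge3$. Write $x=\epsilon\xi$ and $(y,z)=\sqrt{1-x^2}\,(\sin\phi,-\cos\phi)$, and measure time in units of $1/(2\epsilon^{p-1})$. As $\epsilon\to0$, the flow tends to the case $u=0$ of a control system on the cylinder $\mathcal C=\mathbb R\times S^1$:

$$\dot\xi=-\sin\phi-\gamma\xi\cos\phi+\gamma u\cos\phi,\qquad \dot\phi=-\omega-\gamma\sin\phi,\qquad\omega=p\xi^{p-1}.\tag{4}$$

Controls are piecewise smooth and have *cost* $\frac\gamma4\int u^2dt$. Let $b_0$ be the vector field at $u=0$. The associated Hamiltonian is

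$$\mathcal H(k)=\sup_u\left[b_0\cdot k+\gamma u k_\xi\cos\phi-\tfrac\gamma4u^2\right]=b_0\cdot k+\gamma k_\xi^2\cos^2\phi .$$

Define $D=1+\gamma^2\xi^2$, $\chi=\phi+\arctan\gamma\xi$, $W=\int_0^\xi\omega/D$, and the *energy* $E=-D^{-1/2}\cos\chi-W$. With $f=\gamma u\cos\phi$,

$$\begin{aligned}
\dot\xi&=-\sqrt D\sin\chi+f, & \dot\chi&=-\omega+\frac{\gamma}{\sqrt D}(\gamma\xi\cos\chi-2\sin\chi)+\frac{\gamma f}D,\\
\dot E&=-\frac{2\gamma}D\sin^2\chi+fE_\xi, & DE_\xi&=-\omega+\frac\gamma{\sqrt D}(\gamma\xi\cos\chi+\sin\chi).
\end{aligned}\tag{5}$$

Here $E_\xi$ is taken at fixed $\phi$.

The fixed points are $\mathcal S=(0,0)$, $\mathcal N=(0,\pi)$, and two saddles at $\xi=\pm\xi_Q$, where

$$p\,\xi_Q^{p-2}\sqrt{D_Q}=\gamma^2,\qquad D_Q=D(\xi_Q).$$

The saddle $\mathcal Q$ at $+\xi_Q$ lies on $\chi=0$. On that curve the energy is $e(\xi)=-D^{-1/2}-W$, which increases on $(0,\xi_Q)$ and decreases afterwards. Put $E_Q=e(\xi_Q)$.

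The *ordered well* $\Omega=\{\xi>\xi_Q,\ E<E_Q\}$ contains all points with large $\xi$. It is forward invariant and has no fixed point, so $E\to-\infty$ along its free orbits.

## IV. Finite $N$

### A. Method

In Secs. IV A and IV B, limits and error terms refer to $\epsilon\to0$ and $\Lambda\to\infty$, with the parameter $\gamma$ tending to a fixed positive value. Put $\hbar=2\epsilon/\Lambda$, $\hat\xi=\hat x/\epsilon$ and $\hat e_\pm=-\hat z\pm i\hat y$. Then

$$[\hat\xi,\hat e_\pm]=\pm\hbar\hat e_\pm,\qquad[\hat e_+,\hat e_-]=2\hbar\epsilon^2\hat\xi,\qquad \hat e_+\hat e_-=1+\tfrac2N-\epsilon^2\hat\xi^2+\hbar\epsilon^2\hat\xi .\tag{6}$$

Let $\mathcal F$ consist of the entire functions that decay faster than any power in each horizontal strip. An *observable* is a finite sum

$$g(\hat\xi)+\sum_j f_j(\hat\xi)\,\hat w_j,$$

where $g',f_j\in\mathcal F$ and the $\hat w_j$ are words in $\hat e_\pm$. The coefficients may depend on the parameters, provided they converge in $\mathcal F$.

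The *symbol* of an observable is obtained by taking this limit and replacing $\hat e_\pm$ by $e^{\pm i\phi}$. We denote it by the same letter. Symbols are dense in $C(\bar{\mathcal C})$, where $\bar{\mathcal C}$ is the cylinder with one point added at each end.

By Eq. (6), $\{X,Y\}=[X,Y]/i\hbar$ is an observable if $X$ is one and $Y$ is an observable, $\hat e_\pm$, or a polynomial in $\hat\xi$. Its symbol is $X_\phi Y_\xi-X_\xi Y_\phi$.

Modulo families of vanishing norm, observables generate a commutative $C^*$-algebra. By Eq. (6), its characters are evaluations at points of $\bar{\mathcal C}$. Hence inequalities between symbols hold for the operators up to $o(1)$, and this extends to continuous functions of observables. Below, $A,B,G$ are Hermitian observables.

**Lemma 4.** Let $M$ be a product of a fixed number of factors $e^{t_j\Lambda G_j}$ with $|t_j|\le1$. If $X$ is an observable, $\hat\xi$ or $\hat e_\pm$, then $\|MXM^{-1}-X\|=O(\epsilon)$. Moreover,

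$$e^{\Lambda A/2}e^{\Lambda B}e^{\Lambda A/2}\le e^{\Lambda[\max(A+B-G)+o(1)]}e^{\Lambda G}.\tag{7}$$

*Proof.* Suppose that $\|M\hat\xi M^{-1}-\hat\xi\|\le1$ and $\|M\hat e_\pm M^{-1}\|\le3$. The Dyson series gives

$$\|Me^{is\hat\xi}M^{-1}-e^{is\hat\xi}\|\le e^{|s|}-1 .$$

Fourier transforms of functions in $\mathcal F$ decay faster than any exponential. Thus $\|MXM^{-1}\|=O(1)$ for every observable $X$.

Now switch on the factors one at a time. Each derivative of $MXM^{-1}$ equals $2i\epsilon M\{G_j,X\}M^{-1}=O(\epsilon)$. By continuity the two assumed bounds persist, which proves the first claim.

It follows that $M_t=e^{t\Lambda B/2}e^{t\Lambda A/2}e^{-t\Lambda G/2}$ satisfies

$$\dot M_t=\tfrac\Lambda2\left[A+B-G+O(\epsilon)\right]M_t .$$

Grönwall's inequality bounds $\|M_1\|^2$, and this is Eq. (7). ∎

Define $\Phi(A)=\limsup\Lambda^{-1}\ln\mathrm{Tr}\,\rho e^{\Lambda A}$. Equation (7) gives $\Phi(A)\le\Phi(G)+\max(A-G)$. So $\Phi$ depends only on the symbol and extends continuously to $C(\bar{\mathcal C})$. The *rate function*

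$$I(m)=\sup_G\,[G(m)-\Phi(G)]$$

is nonnegative and lower semicontinuous.

**Lemma 5.** $\Phi(A)=\max(A-I)$.

*Proof.* The inequality $\ge$ holds by definition. For any $K,\delta>0$ there is a finite grid $\{c_j\}$ with $1\le\sum_je^{\Lambda[\delta-K(B-c_j)^2]}$. Insert this between two factors $e^{\Lambda A/2}$ and use Eq. (7).

Repeating the step for a finite family $\mathbf B$ that separates points gives $\Phi(A)\le\sup_{\mathbf c}\Phi(A-K|\mathbf B-\mathbf c|^2)$. Hence there are $\mathbf c_K$ such that, for every $G$,

$$\Phi(A)\le\Phi(G)+\max\left(A-G-K|\mathbf B-\mathbf c_K|^2\right)+1/K .$$

As $K\to\infty$, a subsequence of $\mathbf c_K$ must tend to some $\mathbf B(m)$. Then $\Phi(A)\le\Phi(G)+A(m)-G(m)$ for every $G$. ∎

### B. The region $|x|\sim\epsilon$

We use the rescaled time of Sec. III B.

**Lemma 6.** Let $T=\tanh(\Lambda G/2)$ and $Z=\cosh(\Lambda G/2)$. Then, in operator norm,

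$$Z\,\mathcal L^*(T)\,Z=\frac\Lambda2\left[\dot G-\gamma\,YTY+o(1)\right],\tag{8}$$

where $\dot G$ and $Y$ are Hermitian observables with symbols $b_0\cdot dG$ and $G_\xi\cos\phi$.

*Proof.* Define $X_c$ and $X_s$ by $e^{\pm\Lambda G/2}Xe^{\mp\Lambda G/2}=X_c\pm X_s$. The following identities are exact:

$$Z[T,X]Z=X_s,\qquad ZXZ^{-1}=X_c+X_sT .$$

The rescaled generator is

$$\mathcal L^*T=\frac i\hbar[\hat z-\hat\xi^p,T]+\frac{\gamma N}4\left(\hat a^\dagger[T,\hat a]+\text{h.c.}\right).$$

Writing $[\,,]_+$ for the anticommutator, we get

$$Z\mathcal L^*(T)Z=-\frac i\hbar(\hat z-\hat\xi^p)_s+\frac{\gamma N}4\Big([x_c,x_s]+[y_c,y_s]+i[y_c,x_s]_+-i[x_c,y_s]_+-2(a_s)^\dagger Ta_s\Big).$$

Taylor's formula and Lemma 4 give $X_s=i\epsilon\{G,X\}+O(\epsilon^3)$ and $X_c=X+O(\epsilon^2)$ for $X=\hat y,\hat z,\hat\xi,\hat\xi^p$. Recall that $\hat x=\epsilon\hat\xi$ and $\|\hat x\|\le1$. The terms are then as follows.

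- The Hamiltonian term is $\frac\Lambda2[\{G,\hat z-\hat\xi^p\}+o(1)]$.
- The two commutators are $O(\epsilon\hbar+\epsilon^3)=o(\epsilon^2)$.
- The anticommutators sum to $2\epsilon^2$ times an observable with symbol $-G_\phi\sin\phi-\xi G_\xi\cos\phi$, up to $o(\epsilon^2)$.
- The last term is $-2\epsilon^2[YTY+o(1)]$.

Since $N\epsilon^2=\Lambda$, they add up to Eq. (8). ∎

Stationarity means $\mathrm{Tr}\,\rho\mathcal L^*T=0$. In the state $\sigma\propto Z^{-1}\rho Z^{-1}$ we therefore have

$$\mathrm{Tr}\,\sigma\,(\dot G-\gamma YTY)\to0.\tag{9}$$

A smooth function that is constant near both ends can be approximated by symbols so that $G$, $\dot G$ and $Y$ converge uniformly. To see this, expand in Fourier modes and Hermite functions. We use this approximation freely.

**Lemma 7.**

(a) If a path of Eq. (4) leads from $m_0$ to $m_1$ at cost $c$, then $I(m_1)\le I(m_0)+c$.

(b) Let $U$ be continuous on $\mathcal C$. Suppose the band $\{u_1\le U\le u_2\}$ is compact, $U$ is $C^1$ near it, and $\mathcal H(dU)<0$ on it. If a path from $m$ crosses the band at cost $c$, then $I(m)\ge u_2-u_1-c$.

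*Proof.* (a) Add a constant so that $G\le-1$. Then $T=-1+o(1)$, and we may replace $\sigma$ by the state proportional to $e^{\Lambda G/2}\rho e^{\Lambda G/2}$. By Eq. (9), an observable with symbol $\mathcal H(dG)$ has vanishing mean in this state. Jensen's inequality and Eq. (7) give

$$\Phi\big(G-t\mathcal H(dG)\big)\ge\Phi(G),\qquad t>0 .$$

By Lemma 5, any maximizer of $G-t\mathcal H(dG)-I$ has $\mathcal H(dG)\le0$. Letting $t\to0$, some maximizer of $G-I$ has the same property.

For a proximal subgradient $k$ of $I$ at $m\in\mathcal C$, choose $G$ with $dG(m)=k$ so that $m$ is the only maximizer. Thus $\mathcal H(k)\le0$.

We now use a standard theorem [12]: a lower semicontinuous function is nonincreasing along a locally Lipschitz vector field if all its proximal subgradients pair nonpositively with that field. Apply it to $I(m)-\frac\gamma4\int_0^tu^2$, with $t$ as an extra coordinate. This proves (a).

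(b) Choose $g,\delta>0$ with $g+\delta<u_2-u_1$. Put $G=\Theta(U)$, where $\Theta$ is nonincreasing, is constant outside $[u_1,u_2]$, and runs from above $g$ to below $-g$. We require $\Theta'<0$ where $|\Theta|\le g$, and $\Theta'=-1$ where $-\delta\le\Theta\le g$.

Let $\eta:\mathbb R\to[0,1]$ be continuous, equal to $0$ below $-\delta$ and to $1$ above $0$. Then $T\le\eta(G)$.

The symbol $\dot G-\gamma\eta(G)Y^2$ is positive on $\{|G|\le g\}$. Where $G\ge-\delta$, it is at least $-\mathcal H(dU)$. Elsewhere it equals $\Theta'\,b_0\cdot dU>0$. This positivity survives smoothing and approximation of $G$. So, for some positive $c_1,c_2$,

$$\dot G-\gamma YTY\ge c_1-c_2\mathbf 1(|G|\ge g)-o(1).$$

Equation (9) now gives $\mathrm{Tr}\,\rho Z^{-2}=O(e^{-\Lambda g})$. Since $e^{-\Lambda KG^2}\le e^{\Lambda/4K}Z^{-2}$ for every $K>0$, we have $I\ge g$ on $\{G=0\}$. The path meets this set. Apply (a), and let $g\to u_2-u_1$. ∎

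### C. The region $|x|\gg\epsilon$

Here we use the original time and let $N\to\infty$ at fixed $\epsilon$. With $\nabla$ the gradient on the sphere,

$$(\hat x,\hat y,\hat z)\,\Pi_m=\left[m+N^{-1}(\nabla+im\times\nabla)\right]\Pi_m .$$

Right multiplication gives the conjugate operator. Stationarity therefore reads $\int\mathsf AF\,d\mu_N=0$ for all smooth $F$, where

$$\mathsf A=\sum_{1\le|n|\le p}N^{1-|n|}a_n(m,1/N)\,\partial^n$$

and the $a_n$ are polynomial in $1/N$. There is no zeroth-order term: $\mathsf A1$ has degree at most $p$ and satisfies $\int(\mathsf A1)\Pi_m\,dm\propto\mathcal L^*1=0$, so it vanishes for $N\ge p$.

Consequently,

$$\mathsf Ae^{N\psi}=e^{N\psi}\left[N\mathcal H_{\rm H}(\nabla\psi)+\mathcal H_1+O(1/N)\right].\tag{10}$$

At a critical point of $\psi$, we have $\mathcal H_1=\frac12\partial_k^2\mathcal H_{\rm H}(0):\nabla^2\psi$.

To find $\mathcal H_{\rm H}(k)$, put $j=m\times k$. In $N^{-1}\mathcal L^*\Pi_m$, replace left multiplication by $m-k-ij$ and right multiplication by its conjugate. The result is

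$$\mathcal H_{\rm H}=b\cdot k+\kappa\left(j_x^2+j_y^2-z|k|^2\right)+2\,\mathrm{Im}(x-k_x-ij_x)^p+V'j_x .\tag{11}$$

For $|k|\ll x$, the last two terms sum to $V''k_xj_x+O(x^{p-3}|j_x||k|^2)$. Also $\mathsf AF\to b\cdot\nabla F$, so every limit of $\mu_N$ is invariant under the semiclassical flow.

**Lemma 8.** Let $\gamma$ range over a compact interval. For large $R$, then small $\epsilon$, then large $N$, and for either sign,

$$\mu_N(\pm\xi\ge2R)\le C_\epsilon N e^{5\Lambda/R}\,\mu_N(R\le\pm\xi\le2R).$$

The constants are locally uniform in the parameters.

*Proof.* The map $(x,y)\to(-x,-y)$ at most changes the sign of $V$. So we take $x\ge R\epsilon$ and allow $V=\pm2x^p$.

Let $P$ be the fixed point near $x=1$. Put $\tilde y=y-y_P$, $\tilde z=z-z_P$, $\varrho^2=\tilde y^2+\tilde z^2$ and $r^2=1-x^2$. Define $X$ by $\mathcal W(X)=-\mathcal E$, and set

$$\lambda=\frac{4\epsilon^3}{x^2},\qquad\psi=\frac{4\epsilon^3}X-\frac{\kappa\lambda^2}{V'}\,\tilde y\left[\frac{\tilde z}2+(p-2)\varrho^2\right].$$

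The ratios $\kappa/V'$, $h/\kappa x$ and $\lambda/x$ are all $O(\epsilon/x)$, and

$$X=x-\frac w{V'}\left[1+O(\epsilon/x)\right].$$

These estimates also hold for derivatives. We use the coordinates $(\ln x,\phi)$ for $x\le\frac12$ and $(y,z)$ for $x\ge\frac12$.

For $k=\nabla\psi$, the leading terms are $k=-\lambda\nabla x$, $k_x=-\lambda r^2$, $j_y=-\lambda z$ and $j_x=-\lambda v/V'$. In units of $\kappa\lambda^2$, and up to $O(\epsilon/x)$, Eq. (11) has three contributions.

- The drift of $4\epsilon^3/X$ gives $\mp\xi^{3-p}z^2/2p$, by Eq. (2).
- The terms quadratic in $k$ give $z^2+(p-2)zr^2$.
- The drift of the second part of $\psi$, on which $b$ acts as $-V'\partial_\phi$, gives $\frac12(y^2-z^2)-(p-2)zr^2$.

Thus

$$\frac{\mathcal H_{\rm H}(\nabla\psi)}{\kappa\lambda^2}=\frac{\varrho^2}2\mp\frac{\xi^{3-p}}{2p}\tilde z^2+O(\epsilon/x).$$

Both $b$ and $\nabla\psi$ vanish at $P$. So the error vanishes to second order there, and it is $O(\epsilon\varrho^2)$ for $x\ge\frac12$. For $x\le\frac12$, the error is $O(1/R)$ and $\varrho^2\ge\frac12$. Hence $\mathcal H_{\rm H}(\nabla\psi)\ge\kappa\lambda^2\varrho^2/4$ throughout.

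At $P$, the quadratic part of Eq. (11) is $\kappa k_z^2+O(\kappa^2|k|^2)$, and $\nabla^2\psi=\lambda[\mathbb 1+O(\epsilon)]$. Therefore $\mathcal H_1(P)>0$. For large $N$, the bracket in Eq. (10) is then bounded below by a positive constant.

Finally, $0\le\psi\le5\epsilon^2/R$. Multiply $e^{N\psi}$ by a cutoff that rises from $0$ to $1$ on $R\le\xi\le2R$, and apply $\int\mathsf AF\,d\mu_N=0$. ∎

## V. The controlled dynamics

### A. Unstable points

At both saddles, $\cos\phi\ne0$ and $\partial_\xi\dot\phi\ne0$. The linearization of Eq. (4) is therefore controllable. By the inverse function theorem, a full neighborhood of the saddle is reachable at arbitrarily small cost.

**Lemma 9.** $I>0$ on $\mathcal C\setminus\{\mathcal S\}$. For odd $p$, $I$ is bounded below by a positive constant for all sufficiently negative $\xi$.

*Proof.* Let $U$ be the average of $E$ over one time unit of the free flow. It decreases strictly away from fixed points, it satisfies $U\le E$, and $|U|\to\infty$ at both ends. On a band of $U$ without fixed points, $\mathcal H(\delta\,dU)<0$ for small $\delta>0$. So Lemma 7(b) applies to every such band.

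The orbit of a point that is not fixed crosses one of these bands. From a saddle or from $\mathcal N$, an arbitrarily cheap control reaches a nearby point with smaller $U$. Its orbit crosses a fixed band just below the initial value of $U$.

For odd $p$, $U\to+\infty$ as $\xi\to-\infty$. Orbits starting far to the left all cross one fixed band that lies above every fixed point. ∎

### B. Leaving the polarized state

Put $\xi_\gamma=\gamma^{2/(p-2)}$ and $\tau_p=\max_{0<t<1}(t-t^{p-1})$. Note that $\tau_p\to1$ as $p\to\infty$.

**Lemma 10.**

(a) $I(\mathcal Q)\ge\frac12\tau_p^2\xi_Q^2$.

(b) From $\mathcal S$ one can reach a point of $\Omega$ with $\chi=0$ and $\xi\le\xi_\gamma+\delta$. The cost is at most $\frac12\xi_\gamma^2D(\xi_\gamma)+\delta$, for any $\delta>0$.

*Proof.* (a) Fix $t\in(0,1)$. Set $\xi_1=t\xi_Q$, $\xi_2=t^{p-1}\xi_Q$ and $\sin\phi_1=p\xi_1^{p-1}/\gamma$. The equation for $\xi_Q$ gives $\tan\phi_1\le\gamma\xi_2$. Define

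$$U_1=\tfrac{1-\delta}2(|\xi|-\xi_2)_+^2,\qquad U_2=M(\cos\phi_1-\cos\phi),\qquad U=K^{-1}\ln\left(e^{KU_1}+e^{KU_2}\right).$$

Consider the band $\delta\le U\le\frac{1-2\delta}2(\xi_1-\xi_2)^2$. On it, $|\xi|<\xi_1$ and $|\phi|\le\phi_1+O(1/M)$.

Where $U_2\ge0$, we have $\mathcal H(dU_2)=-M\sin\phi\,(\omega+\gamma\sin\phi)<0$. Where $U_1\ge\delta/2$ and $M$ is large,

$$\mathcal H(dU_1)\le\gamma|U_1'|\cos\phi\left(\gamma^{-1}\tan|\phi|-|\xi|+|U_1'|\right)<0 .$$

The covector $dU$ is a convex combination of $dU_1$ and $dU_2$. A function $U_i<\delta/2$ enters with weight at most $e^{-K\delta/2}$. Since $\mathcal H$ is convex, $\mathcal H(dU)<0$ on the band for large $K$.

From $\mathcal Q$, an arbitrarily cheap control reaches a point with $\chi=0$ and $\xi$ slightly below $\xi_Q$. Its energy is below $E_Q$, so its orbit converges to $\mathcal S$ and crosses the band. Apply Lemma 7(b), let $\delta\to0$, and optimize $t$.

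(b) First move $\xi$ linearly to a small value $\xi_0$ in unit time. This costs $O(\xi_0^2)$ and leaves $-O(\xi_0^{p-1})\le\phi\le0$.

Next impose $\dot\xi=\gamma\xi$ until the first time that $\tan|\phi|=\gamma\xi$, that is, $\chi=0$. The inequality $\frac d{dt}|\phi|\ge\omega-\gamma|\phi|$ gives

$$\gamma|\phi|\ge\xi^{p-1}-\xi_0^p/\xi .$$

So we stop at $\xi\le\xi_\gamma+o(1)$ as $\xi_0\to0$. At the stopping time $|\phi|$ is increasing. Hence $\omega>\gamma^2\xi/\sqrt D$, which means $\xi>\xi_Q$, and the endpoint lies in $\Omega$.

The required control is $u=\xi+\xi/\cos\phi-\gamma^{-1}\tan|\phi|$. It obeys $0\le u\le2\xi\sqrt D$, so this stage costs at most $\int\xi D\,d\xi$. ∎

### C. Leaving the ordered state

For $\mathsf e>1$, put $\varpi=(\mathsf e-\cos\phi)^{1-1/p}$ and

$$\lambda_p(\mathsf e)=\frac{2\oint\varpi^{-1}\sin^2\phi\,d\phi}{\oint\varpi\cos^2\phi\,d\phi},\qquad\Sigma_p(\delta)=\int_{1+\delta}^{1/\delta}\lambda_p\,d\mathsf e .$$

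As $p\to\infty$, the numerator tends to $4\pi(\mathsf e-\sqrt{\mathsf e^2-1})$ and the denominator to $\pi\mathsf e$. Hence

$$\lim_{\delta\to0}\lim_{p\to\infty}\Sigma_p(\delta)=4\int_1^\infty\left(1-\sqrt{1-\mathsf e^{-2}}\right)d\mathsf e=2\pi-4=\frac{c_*^2}2.\tag{12}$$

**Lemma 11.** For $0<\delta<\frac14$ there is $\gamma_0>0$, independent of $p$, such that the following hold in $\Omega$ for $\gamma\le\gamma_0$.

(a) If $E\ge-1-\delta$, then $I\ge(1-2\delta)\Sigma_p/p^2$.

(b) From $E=-1/\delta$ one can reach $E=-1-\delta$ at cost at most $(1+2\delta)\Sigma_p/p^2$.

*Proof.* Use the coordinates $s=\xi^p$ and $\phi$ on the annulus $1+\delta/2\le\mathsf e\le2/\delta$, where $\mathsf e=s+\cos\phi$. Uniformly in $p$, and also for derivatives,

$$E=-\mathsf e+O(\gamma),\qquad b_0=p\,[\mathsf Y+O(\gamma)],\qquad \mathsf Y=-\varpi(\sin\phi\,\partial_s+\partial_\phi).$$

For $U=p^{-2}[\Theta(E)+\gamma U_1/p]$, Eq. (5) gives

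$$\mathcal H(dU)=\frac\gamma{p^2}\left[-2\Theta'\sin^2\phi+\Theta'^2\varpi^2\cos^2\phi+\mathsf YU_1+O(\gamma)\right].$$

The orbits of $\mathsf Y$ are the closed curves of constant $\mathsf e$, with time element $d\phi/\varpi$. Choose $U_1$ so that the first three terms equal the orbit average of the first two. This average is a positive multiple of $\Theta'(\Theta'-\lambda_p)$.

With $\Theta'=(1-\delta)\lambda_p$, we get $\mathcal H(dU)<0$ for small $\gamma$. Extend $U$ by constants on either side of the annulus. Free orbits in $\Omega$ cross it, so Lemma 7(b) gives (a).

With $\Theta'=(1+\delta)\lambda_p$, we get $\mathcal H(dU)>0$. Under the feedback $u=2U_\xi\cos\phi$,

$$\dot U=\mathcal H(dU)+\gamma u^2/4 .$$

So the path crosses the annulus, and its cost is at most the increase of $U$. This proves (b). ∎

The last lemma covers all energies, including those close to the saddle. For $E\le E_Q$, define $\zeta(E)$ by $W(\zeta)=-E$. Put

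$$\zeta_Q=\zeta(E_Q),\qquad\nu=\frac1{p\sqrt{D_Q}},\qquad\beta=\frac{\zeta_Q^2}{p^2\sqrt{D_Q}}.$$

**Lemma 12.** We have $\zeta_Q\le36\max(\xi_Q,1/\gamma)$. There are absolute constants $C$ and $\nu_0$ such that the following holds for $\nu\le\nu_0$. From any point of $\Omega$ with energy $E_1$, one can reach energy $E_2\in(E_1,E_Q)$ at cost at most

$$C\int_{\zeta(E_2)}^{\zeta(E_1)}\frac{d\xi}\omega+C\nu\beta.\tag{13}$$

With $E_2=E_Q$, the same bound holds for reaching the stable manifold of $\mathcal Q$. That cost is $O(\beta)$.

*Proof.* In this proof, $\lesssim$ and $\asymp$ involve only absolute constants.

*Preliminary bounds.* Since $1/D$ decreases and $\xi^2/D$ increases,

$$(p-2)W\le\xi W'=\xi\omega/D\le pW.\tag{14}$$

So points with comparable $W$ have comparable $\xi$, $D$ and $\omega$. Put $q=W\sqrt D$. For $\xi\ge\xi_Q$ we have $\omega\ge\gamma^2\xi/\sqrt D$, with equality at $\xi_Q$. Equation (14) then gives

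$$\omega\asymp\frac{pq\sqrt D}\xi,\qquad\frac\gamma{\omega\sqrt D}\le\frac{3\nu}q,\qquad\frac{\gamma^2\xi}{\omega\sqrt D}\le\frac1q,\qquad W\ge\frac{\gamma^2\xi^2}{pD^{3/2}}.\tag{15}$$

It also gives $1\le|E_Q|\sqrt{D_Q}\le2$.

Call an energy $E\le E_Q$ *shallow* if $|E|\sqrt{D_Q}\le4$. Let $\xi_1=\max(\xi_Q,1/\gamma)$. Then $D(\xi_1)\le2D_Q$, and Eq. (15) gives $W(\xi_1)\ge1/(3p\sqrt{D_Q})$. For a shallow energy, Eq. (14) now yields

$$\zeta\le(12p)^{1/(p-2)}\xi_1\le36\xi_1 .$$

So $D(\zeta)\asymp D_Q$ and $q(\zeta)\asymp1$. This proves the first assertion.

Let $\ell=\gamma/(D\omega)$, evaluated at $\zeta(E)$. By Eq. (15), $\ell\lesssim\nu|E|$.

*A free turn of $\chi$ loses energy $\lesssim\ell$.* We may assume that $|E|$ changes by at most a factor of two during the turn. The resulting bound justifies this assumption for small $\nu$.

On the half $\cos\chi\le0$ we have $W\asymp|E|$ and $q\ge\frac12$, even if the energy rises to $E_Q/2$. Equations (5) and (15) give

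$$-\dot\chi\asymp\omega,\qquad-E_\xi\asymp\omega/D .$$

The loss on this half is therefore $\lesssim\ell$. If $E$ is not shallow, then $W\asymp|E|$ and $q\ge3$ on the other half, and the same argument applies.

Now let $E$ be shallow and $\cos\chi\ge0$. The lines $\chi=0,\pm\pi/2$ are crossed only downwards, and $\xi$ is monotone between them. Also

$$\frac{1-\cos\chi}{\sqrt D}=E-e(\xi)\le E_Q-e(\xi)\le W .$$

Hence $|dE/d\xi|=2\gamma|\sin\chi|D^{-3/2}\lesssim\gamma D_Q^{-5/4}\sqrt W$. By Eq. (14), $\int\sqrt W\,d\xi\lesssim\zeta\sqrt{|E|}/p$. The loss is again $\lesssim\ell$.

*The stable manifold.* Follow backwards the stable branch of $\mathcal Q$ that has $\xi>\xi_Q$, and put $\Delta=E-E_Q>0$. It stays in $0<\chi\le\pi/2$ and $\xi\le\zeta_Q$ until it reaches $\chi=\pi/2$.

On this stretch, $\sin^2\chi\le2\sqrt D(W+\Delta)$. Equations (14) and (15) give $\omega\ge(p-2)\gamma D^{1/4}\sqrt{W/p}$. Therefore

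$$\frac{d\Delta}{dW}\le5\sqrt{1+\Delta/W},$$

which implies $\Delta\le30W$. The preceding integral estimate then gives $\Delta\lesssim\ell$. Continuing backwards, the branch meets the section $\chi=7\pi/6$ at an energy $E_Q+O(\ell)$.

*The control.* On the arc $7\pi/6\le\chi\le4\pi/3$,

$$|\cos\phi|=\frac{|\cos\chi+\gamma\xi\sin\chi|}{\sqrt D}\ge\frac12 .$$

Apply $f=-\theta\gamma/\omega$ on this arc only, with $0\le\theta\le K$. The relative change of $\dot\chi$ is $O(K\nu^2)$. The energy gain is $\asymp\theta\ell$, and the cost is $\lesssim\theta^2\gamma/\omega^3=\theta^2\ell D/\omega^2$.

Take $K$ to be a large absolute constant, and then take $\nu_0$ small. By continuity in $\theta$, one turn can produce any net gain between $0$ and a prescribed multiple of $\ell$. On the section $\chi=7\pi/6$, the energy determines the point.

We gain $\ell$ per turn and adjust the last turn to hit the target. The total cost is $\lesssim\int D\omega^{-2}dE=\int d\zeta/\omega$, plus a bounded number of extra turns. Each extra turn costs $\lesssim\gamma/\omega(\zeta_Q)^3\lesssim\nu\beta$.

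Finally, $\int_{\zeta_Q}^\infty d\xi/\omega=\zeta_Q/[(p-2)\omega(\zeta_Q)]\lesssim\beta$. ∎

## VI. The phase diagram

### A. Comparison of the barriers

Call $\gamma$ *ordered* if $I(\mathcal S)>0$. Call it *polarized* if $I$ is bounded below by a positive constant for all large $\xi$.

For $\gamma\le1$, the endpoint in Lemma 10(b) has energy at least $-1-\gamma^2$, up to an arbitrarily small error. By Lemmas 7(a) and 11(a), a sufficiently small $\gamma$ is ordered whenever

$$\tfrac12\xi_\gamma^2D(\xi_\gamma)<(1-2\delta)\Sigma_p(\delta)/p^2.\tag{16}$$

Conversely, suppose that all points with large $\xi$ can be steered to the stable manifold of $\mathcal Q$ at cost at most $c$. Lemma 7(a) and lower semicontinuity give $I\ge I(\mathcal Q)-c$ at those points. By Lemma 10(a), $\gamma$ is polarized whenever

$$c<\tfrac12\tau_p^2\xi_Q^2.\tag{17}$$

*Fixed $p$.* Equation (16) holds as $\gamma\to0$. As $\gamma\to\infty$ we have $\gamma\xi_Q\to\infty$. Lemma 12 then gives $c\lesssim\xi_Q^2/(p^2\sqrt{D_Q})=o(\xi_Q^2)$, so Eq. (17) holds.

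Let $(0,\gamma_-)$ be the maximal initial interval of ordered values, and $(\gamma_+,\infty)$ the maximal final interval of polarized values. Section VI B shows that the two properties exclude each other. Hence $0<\gamma_-\le\gamma_+<\infty$.

*Large $p$.* Fix $\eta>0$, and choose $\delta$ small. If $p\xi_\gamma\le c_*-\eta$, then $\gamma\to0$ as $p\to\infty$, and Eq. (12) implies Eq. (16).

Suppose instead that $p\xi_\gamma\ge c_*+\eta$ and $\gamma\le\gamma_0$, where $\gamma_0\le\delta$ is as in Lemma 11. Then

$$\xi_Q=\xi_\gamma\,(p\sqrt{D_Q})^{-1/(p-2)}=\xi_\gamma[1-o(1)],\qquad E_Q=-1+O(\gamma^2).$$

Use Lemma 11(b) between the energies $-1/\delta$ and $-1-\delta$, and Lemma 12 outside that range. In Eq. (13), the lower range contributes $O(\sqrt\delta/p^2)$ and the upper range $O(\delta/p^2)$. Also $\nu\beta=o(p^{-2})$. Thus

$$p^2c\le(1+2\delta)\Sigma_p+O(\sqrt\delta)+o(1),$$

and Eq. (12) implies Eq. (17).

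It remains to treat $\gamma\ge\gamma_0$. If $\xi_Q<1/\gamma$, then $\xi_Q\ge(\gamma_0^2/2p)^{1/(p-2)}$, which is bounded below. In all cases, therefore, $\zeta_Q\le C(\gamma_0)\xi_Q$. Lemma 12 gives $c=O(\xi_Q^2/p^2)$, and Eq. (17) holds for large $p$.

This proves Theorem 1(c).

### B. The limiting state

Every limit $\mu$ of $\mu_N$ is invariant, so Proposition 3 confines it to the fixed points. We eliminate these in two steps.

First, consider a fixed point of Eq. (4) at which $I>0$. Choose an observable $A$ whose symbol is positive there and for which $\Phi(A)<0$. For small $\epsilon$, the probability of $A\ge0$ in $\rho$ is then exponentially small in $N$.

At fixed $\epsilon$, the distribution of $A$ converges to that of the corresponding function on the sphere under $\mu$. For small $\epsilon$, this function is positive at the nearby fixed point of the full flow. That point therefore has no weight. By Lemma 9 this removes $\mathcal N$ and both saddles. If $\gamma$ is ordered, it also removes $\mathcal S$.

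Second, suppose $I\ge c_0>0$ near one end of the cylinder, say the right end. For every large $R$, Lemma 5 gives

$$\mathrm{Prob}(R/2\le\hat\xi\le3R)\le e^{-c_0\Lambda/2}$$

for small $\epsilon$ and large $\Lambda$.

For an eigenstate of $\hat x$ with eigenvalue $x_0$, the Husimi marginal in $x$ is a beta density. It is bounded by $\frac{N+1}2e^{-N(x-x_0)^2/2}$. The marginal of a general state is a mixture of these, so

$$\mu_N(R\le\xi\le2R)\le e^{-c_0\Lambda/2}+(N+1)e^{-\Lambda R^2/8}.$$

Choose $R$ so large that $5/R<c_0/4$ and $R^2/8>c_0$. Lemma 8 then shows that $\mu_N(\xi\ge2R)\to0$ exponentially.

For odd $p$, Lemma 9 allows this argument at the left end, which removes the fixed point near $x=-1$. For even $p$, uniqueness of $\rho$ gives the two ordered points equal weight. If $\gamma$ is polarized, the argument removes $\mathcal P$.

All these estimates are locally uniform in the parameters. Covering $J$ by finitely many neighborhoods proves Theorem 1(a) and (b). ∎

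*Proof of Corollary 2.* The change across the window is Theorem 1(b). Since $\mu_N(|x|>\frac12)$ is continuous in $h$, it equals $\frac12$ at some $h_N$ in the window. Theorem 1(a) identifies the limit along $h_N$.

For $h>p$, Eq. (3) has no root, so only $\mathcal N$ must be excluded. Let $\hat n=N(1-\hat z)/2$ and $F=\ln[1+\min(\hat n,\delta N)]$.

The dissipator raises $n$ by one at rate $2\kappa(n+1)(1-n/N)$. Its contribution to $\mathcal L^*F$ is nonnegative, and is at least $\kappa$ for $n\le\delta N/2$ when $\delta$ is small.

The Hamiltonian contribution is a band matrix supported on $n\le\delta N+p$. Its entries are $O\big(N[(n+1)/N]^{p/2}/(n+1)\big)$, so its norm is $O(\delta^{p/2-1})$. Stationarity gives $\kappa\mu(\{\mathcal N\})=O(\delta^{p/2-1})$. Let $\delta\to0$. ∎

## VII. Conclusions

For every $p\ge3$ and small $\kappa$, the steady state is polarized, then ordered, then polarized again as $h$ increases. The first change proceeds through coexistence of two phases. It occurs in a window whose endpoints have the form

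$$h=C_p^\pm\,\kappa^{p/(p-1)},\qquad C_p^\pm=\left[\frac{p\,(1+o(1))}{2\sqrt{\pi-2}}\right]^{p/2}\quad(p\to\infty).$$

Here $N\to\infty$ is taken first, then $\kappa\to0$, and finally $p\to\infty$. The window corresponds to the transition field $A_-$ that Ref. [7] estimated numerically for $p=3$ and $4$.

The exponent is exact for each $p$. The prefactor is bounded on both sides, and the bounds agree to leading exponential order at large $p$. We have not shown that the window shrinks to a single point at fixed $\kappa$. The order of the second transition, the Liouvillian gap, and the steady state for $p=2$ are not treated here.
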